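\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Alph{ass}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\M}{\mathbb M}
\newcommand{\LL}{\mathscr L}
\newcommand{\Rn}{\mathcal R_n}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\hat}{\widehat}
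\renewcommand{\tilde}{\widetilde}
\renewcommand{\bar}{\overline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\KL}{KL}

\title{A short proof of the upper bounds for low-rank diffusion matrix estimation in time-changed L\'evy models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Belomestny and Trabs estimate the diffusion matrix of a time-changed L\'evy process by penalised least squares in the spectral domain. Their main result consists of a sharp oracle inequality and a tail bound for the error matrix in that inequality. We give short, elementary proofs of both. The first follows by counting positive eigenvalues. The second follows from one scalar martingale inequality, applied once to a suitable norm, and we obtain it for the Frobenius norm in place of the spectral norm. Subdifferential calculus, matrix concentration, bracketing entropy and Talagrand's inequality are not needed. Two constants in the original statements have to be corrected, as we show by examples.
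\end{abstract}

\section{Introduction}

When a L\'evy process is observed at low frequency, its Gaussian part has to be separated from its jumps through the growth of the characteristic exponent. Belomestny and Trabs \cite{BT} turned this principle into an estimator of the diffusion matrix $\Sigma$ of a $d$-dimensional L\'evy process under an independent time change. Their main result has a deterministic half, the oracle inequality \cite[Thm.~3.4]{BT}, and a probabilistic half, the tail bound \cite[Thm.~4.2]{BT}. Together they give convergence rates which, for polynomially decaying Laplace transforms of the time change, improve with the rank of $\Sigma$.

The original proof of the first half follows Koltchinskii, Lounici and Tsybakov \cite{KLT} and uses the subdifferential of the nuclear norm. The second half combines the noncommutative Bernstein inequality, a multivariate version of the bracketing argument of Neumann and Rei\ss{} \cite{NR}, and Talagrand's inequality. The closest later work, by Belomestny, Trabs and Tsybakov \cite{BTT}, treats a related deconvolution model with logarithmic rates. We know of no other proof of the two theorems.

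Our proof rests on three observations. First, the nuclear norm is linear on positive semi-definite matrices. The penalty can therefore be merged with the error matrix, and the rank enters through a count of positive eigenvalues. Second, the linearised stochastic error, its remainder and the condition under which linearisation is valid are all controlled by a single norm of the centred empirical characteristic function. One martingale inequality then handles the three together. Third, convolution acts on a complex exponential by multiplication. A Fourier sum is thus an exact local average of another Fourier sum, which bounds its supremum without any covering argument.

Several ingredients are borrowed. The use of the first order condition to get leading constant one is from \cite{KLT}. The eigenvalue count is familiar from the recovery of semi-definite matrices, see Wang, Xu and Tang \cite{WXT}, and the regularising effect of semi-definiteness in trace regression was studied by Slawski, Li and Hein \cite{SLH}. The martingale inequality is due to Yurinskii \cite{Yu}. Bounding a supremum by a Gaussian perturbation of the index is the PAC-Bayesian method, see Catoni and Giulini \cite{CG} and Zhivotovskiy \cite{Zh}. Under a second moment, the order of our uniform bound was obtained by Sriperumbudur and Szab\'o \cite{SS} by chaining. They also note that integral norms avoid the logarithmic factor. The bias and variance computations follow \cite{BT}. All these ingredients are proved below. From the literature we quote the moment criterion for L\'evy processes, symmetrisation and Hoeffding's inequality.

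Two constants in \cite{BT} cannot be kept as printed. When the jump intensity is fitted as well, the constant in the oracle inequality has to depend on the radial spread of the weight function. The tail bound has to involve a moment of the observations, as it does in the original proof. With these corrections we obtain both theorems in full. The lower bounds and the extensions in \cite{BT} are separate results, which we do not revisit.

Section~\ref{sec:setup} describes the model. The oracle inequality is stated in Section~\ref{sec:oracle}, and the tail bound and the rates in Section~\ref{sec:rates}. Section~\ref{sec:disc} shows that the two corrections are necessary. The proofs follow in Sections~\ref{sec:proofOracle} and~\ref{sec:proofRates}. Two general lemmas on empirical means are proved in the appendix.

\section{Main setup}\label{sec:setup}

Let $X$ be a L\'evy process in $\R^d$ with triplet $(\Sigma,\gamma,\nu)$ and characteristic exponent
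\[
\psi(u)=-\tfrac12\langle u,\Sigma u\rangle+\Psi(u),\qquad
\Psi(u)=i\langle\gamma,u\rangle+\int\big(e^{i\langle u,x\rangle}-1-i\langle u,x\rangle\one_{\{|x|\le1\}}\big)\nu(\dd x).
\]
Let $\mathcal T$ be a non-decreasing process with $\mathcal T(0)=0$, independent of $X$. Its increments $T_j=\mathcal T(j)-\mathcal T(j-1)$ have a known common Laplace transform $\LL(z)=\E[e^{-zT_j}]$, defined on $\HH:=\{z\in\C:\Re z\ge0\}$. The data are $Y_j=X_{\mathcal T(j)}-X_{\mathcal T(j-1)}$, $j=1,\dots,n$. Their characteristic function and its empirical version are
\[
\phi(u)=\LL(-\psi(u)),\qquad \phi_n(u)=\frac1n\sum_{j=1}^ne^{i\langle u,Y_j\rangle}.
\]

For matrices, $\langle\cdot,\cdot\rangle$ is the trace inner product, and $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|_\infty$ are the nuclear, Frobenius and spectral norms. We write $A\preceq B$ if $B-A$ is positive semi-definite, and $\diag(A,a)$ for a block diagonal matrix. Let $B_U^d=\{u\in\R^d:|u|\le U\}$ and $\|f\|_U=\sup_{B_U^d}|f|$. The volume of the unit ball satisfies $|B_1^d|\le6$ and $d|B_1^d|\le36$ for all $d$.

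\section{The estimator and the oracle inequality}\label{sec:oracle}

Fix a cut-off $U\ge1$. The exponent is estimated by a continuous solution of
\begin{equation}\label{eq:psihat}
\LL(-\hat\psi_n(u))=\phi_n(u),\quad u\in B_U^d,\qquad\hat\psi_n(0)=0.
\end{equation}
In \cite{BT} such a solution is taken for granted, although $\phi_n$ may leave $\LL(\HH)$. To cover this case too, we extend $\LL$ to $\C$ by the reflection
\begin{equation}\label{eq:reflect}
\LL(x+iy):=2\LL(iy)-\LL(-x+iy),\qquad x<0.
\end{equation}
On the event constructed in Section~\ref{sec:proofRates}, equation \eqref{eq:psihat} then has exactly one continuous solution, which is therefore the estimator of \cite{BT} whenever the latter exists. Outside that event any convention may be used.

\begin{ass}\label{ass:w}
The weight $w\in L^2(\R^d)$ is radial and non-negative, vanishes outside $\{1/4<|u|\le1/2\}$ and has mass $m:=\int w>0$. We set $w_U(u):=U^{-d}w(u/U)$.
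\end{ass}

Let $\M$ be a convex set of positive semi-definite $d\times d$ matrices and let $I\subseteq[0,\infty)$ be an interval. Put
\[
\bar\M:=\{\diag(M,U^{-2}a):M\in\M,\ a\in I\},\qquad
\tilde\Theta(u):=\diag\Big(\frac{uu^\top}{|u|^2},\frac{2U^2}{|u|^2}\Big).
\]
For $\lambda>0$ the estimator $\bar\Sigma_{n,\lambda}=\diag(\tilde\Sigma_{n,\lambda},U^{-2}\tilde\alpha_{n,\lambda})$ is a minimiser over $\bar\M$ of
\[
J(\bar M):=\int\Big(\frac{2\Re\hat\psi_n(u)}{|u|^2}+\langle\tilde\Theta(u),\bar M\rangle\Big)^2w_U(u)\,\dd u+\lambda\|\bar M\|_1 .
\]
Its target is $\bar\Sigma:=\diag(\Sigma,U^{-2}\alpha)$, where $\alpha$ is the jump intensity or zero, see Assumption~\ref{ass:nu}. The choice $I=\{0\}$ gives the estimator without intercept. The error matrix is
\begin{equation}\label{eq:R}
\Rn:=2\int\Big(\frac{2\Re\hat\psi_n(u)}{|u|^2}+\langle\tilde\Theta(u),\bar\Sigma\rangle\Big)\tilde\Theta(u)w_U(u)\,\dd u .
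\end{equation}
(The definition in \cite{BT} has a misprinted minus sign in the bracket. The error decomposition used there is that of \eqref{eq:R}.)

The loss is measured in the norm $\|\cdot\|_w$ of the scalar product
\[
\langle H,H'\rangle_w:=\int\langle\tilde\Theta(u),H\rangle\langle\tilde\Theta(u),H'\rangle w_U(u)\,\dd u,
\]
with $\|A\|_w:=\|\diag(A,0)\|_w$ for $A\in\R^{d\times d}$. Let $V$ be a random vector with density $w/m$, and put $\rho:=2|V|^{-2}$ and $\sigma^2:=\Var(\rho)>0$.

\begin{lem}\label{lem:iso}
For symmetric $A\in\R^{d\times d}$ and $a\in\R$ we have $\frac{2m}{d(d+2)}\|A\|_2^2\le\|A\|_w^2\le m\|A\|_2^2$ and
\[
\|\diag(A,a)\|_w^2\ge m\min\Big\{\frac2{d(d+2)},\frac{\sigma^2}{1+d\,\E[\rho^2]}\Big\}\|\diag(A,a)\|_2^2 .
\]
\end{lem}

In particular, there is a $\varkappa>0$, depending only on $w$, such that
\begin{equation}\label{eq:kappa}
\|H\|_w\ge\varkappa\|H\|_2\qquad\text{for all }H\in\bar\M-\bar\M .
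\end{equation}
The first half of the main result is proved in Section~\ref{sec:proofThm1}.

\begin{thm}\label{thm:oracle}
Let $\alpha\in I$ and let $\varkappa>0$ satisfy \eqref{eq:kappa}. If $\|\Rn\|_\infty\le\lambda$, then
\[
\|\bar\Sigma_{n,\lambda}-\bar\Sigma\|_w^2\le\inf_{M\in\M}\Big\{\|M-\Sigma\|_w^2+\frac{\lambda^2}{\varkappa^2}\big(\rank(M)+\one_{\alpha\ne0}\big)\Big\}.
\]
\end{thm}

\begin{remark}\label{rem:const}
In \cite[Thm.~3.4]{BT} the factor $\varkappa^{-2}$ is replaced by $(\frac{1+\sqrt2}2)^2\underline\varkappa_w^{-2}$, where
\[
\underline\varkappa_w^2=\int\frac{v_1^4}{2|v|^4}w(v)\,\dd v=\frac{3m}{2d(d+2)}.
\]
The last step of the proof there needs \eqref{eq:kappa} with $\varkappa=\underline\varkappa_w$. Whenever this holds, Theorem~\ref{thm:oracle} gives the printed inequality with a smaller constant. By Lemma~\ref{lem:iso} it always holds for $I=\{0\}$. For $I=[0,\infty)$ the printed inequality can be false, see Section~\ref{sec:ex1}.
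\end{remark}

\section{Convergence rates}\label{sec:rates}

It remains to choose $\lambda$ so that $\|\Rn\|_\infty\le\lambda$ is likely. We work under the conditions of \cite{BT}, except that no moment of $\mathcal T$ has to be assumed.

\begin{ass}\label{ass:nu}
There are $s>-2$, $C_\nu>0$ and $p_0\in(0,1]$ such that $\int_{|x|>1}|x|^{p_0}\nu(\dd x)<\infty$ and:
\begin{enumerate}
\item if $s<0$, then $\sup_{|h|=1}\int|\langle x,h\rangle|^{|s|}\nu(\dd x)\le C_\nu$, and we set $\alpha:=0$;
\item if $s\ge0$, then $\alpha:=\nu(\R^d)<\infty$ and the Fourier transform of $\nu$ satisfies $|\mathcal F\nu(u)|^2\le C_\nu(1+|u|^2)^{-s}$.
\end{enumerate}
\end{ass}

\begin{ass}\label{ass:T}
The $T_j$ are i.i.d., and for some $q\in\{0,1\}$ and $C_L\ge1$ we have $\LL'(z)\neq0$ and $|\LL''(z)/\LL'(z)|\le C_L(1+|z|)^{-q}$ whenever $\Re z>0$.
\end{ass}

We note three consequences. For $x>0$ the Cauchy--Schwarz inequality gives $\LL'(x)^2\le\LL(x)\LL''(x)\le C_L|\LL'(x)|$, so that
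\begin{equation}\label{eq:ET}
\E[T_1]=|\LL'(0)|\le C_L .
\end{equation}
Next, $\log\LL'$ is Lipschitz continuous, so $\LL'$ has no zero on the boundary of $\HH$ either. Finally, the tail condition on $\nu$ is equivalent to $C_X:=\E[\sup_{t\le1}|X_t|^{p_0}]<\infty$ \cite[Thms.~25.3 and 25.18]{Sato}. By subadditivity $\E[|Y_1|^{p_0}]\le C_X(1+\E[T_1])<\infty$. By dominated convergence we may thus fix $p\in(0,1]$ with
\begin{equation}\label{eq:p}
\E[(1\vee|Y_1|)^p]\le2 .
\end{equation}

Let $E$, $\ell_0$ and $\ell_q$ be any numbers such that
\begin{equation}\label{eq:El}
U^{-d}\|\phi\|_{L^1(B_U^d)}\le E\le6,\qquad
0<\ell_j\le\inf_{|u|\le U}(1+|\psi(u)|)^j|\LL'(-\psi(u))|,\quad j\in\{0,q\}.
\end{equation}
The second half of the main result is proved in Section~\ref{sec:proofThm2}.

\begin{thm}\label{thm:tail}
Under Assumptions \ref{ass:w}--\ref{ass:T} there are $c>0$, depending only on $\|w\|_{L^2}$ and $C_L$, and $D>0$, depending only on $\|w\|_{L^2}$, $C_\nu$ and $s$, such that for all $n,d,U\ge1$ and $0<\kappa\le\sqrt{nE}\,\ell_q$
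\begin{equation}\label{eq:tail}
\PP\Big(\|\Rn\|_2\ge\frac{\kappa\sqrt E}{\sqrt n\,U^2\ell_0}+DU^{-s-2}\Big)\le\exp\Big(1+dE\big(\log U+\tfrac1p\big)-c\kappa^2\Big).
\end{equation}
If $E=U^{-d}\|\phi\|_{L^1(B_U^d)}$ and $\kappa\ge\frac12\log U$, the probability is at most $2e^{-c'\kappa^2}$, where $c'>0$ depends only on $c$ and $p$.
\end{thm}

\begin{remark}
With $\ell_j$ equal to the infima in \eqref{eq:El}, the last assertion gives \cite[Thm.~4.2]{BT}. That theorem has the same threshold for the smaller norm $\|\Rn\|_\infty$. It requires $\kappa\ge\sqrt{d\log(d+1)}\log U$ and has the prefactor $2(d+1)$. For $q=0$ its upper limit for $\kappa$ equals ours. For $q=1$ its upper limit contains $\inf_{|u|\le U}|\psi(u)||\LL'(-\psi(u))|^2$, which vanishes because $\psi(0)=0$. Our range is non-empty and yields the polynomial rates for which that case is intended. The dependence on $s$ and on a moment is not listed in \cite[Thm.~4.2]{BT}, but both occur in its proof, see also Section~\ref{sec:ex2}.
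\end{remark}

The rates now follow by balancing the two terms in \eqref{eq:tail}. Let $S<\infty$ satisfy $1+|\psi(u)|\le S(1\vee|u|)^2$ for all $u$, and let $\lambda_{\min}$ be the smallest positive eigenvalue of $\Sigma$.

\begin{cor}\label{cor:rates}
Let Assumptions \ref{ass:w}--\ref{ass:T} hold, $\Sigma\in\M$, $\alpha\in I$ and $k:=\rank(\Sigma)\ge1$. For $\kappa>0$ put $N:=n/\kappa^2$. Suppose that one of the following holds on $\HH$ for some $\eta>0$.
\begin{enumerate}
\item $|\LL'(z)|\gtrsim e^{-a|z|^\eta}$ with $a>0$. In this case fix $\tau\in(0,\frac12)$ and set
\[
U=S^{-1/2}\big(\tfrac\tau a\log N\big)^{1/(2\eta)},\qquad E=6.
\]
\item $q=1$, $|\LL(z)|\lesssim(1+|z|)^{-\eta}$, $|\LL'(z)|\gtrsim(1+|z|)^{-\eta-1}$ and $\beta:=2\eta\wedge k<s+2$. In this case let $l=\log N$ if $k=2\eta$ and $l=1$ otherwise, and set
\[
U=(N/l)^{1/(2s+4+4\eta-\beta)},\qquad E=C_1lU^{-\beta}.
\]
\end{enumerate}
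There are $C_1,C_2,N_0$, depending only on $\|w\|_{L^2},s,C_\nu,\LL,S,\lambda_{\min}$ and the constants in (i) or (ii), such that for $N\ge N_0$ and $\lambda=C_2U^{-s-2}$
\[
\|\tilde\Sigma_{n,\lambda}-\Sigma\|_2\le C_2\varkappa^{-2}\sqrt{k+1}\;U^{-s-2},
\]
except on an event whose probability is bounded by the right-hand side of \eqref{eq:tail}.
\end{cor}

The exponents are those of \cite[Cor.~4.3 and 4.4]{BT}. As there, the constants depend on the dimension through $w$. For a fixed model in case (ii) we have $E\log U\to0$, so $\kappa$ may be kept constant. If $k\ne2\eta$, the error is then of order $n^{-(s+2)/(2s+4+4\eta-\beta)}$ with probability at least $1-e^{2-c\kappa^2}$ for large $n$. This removes the logarithmic factor in \cite[Cor.~4.4]{BT}.

\section{Discussion}\label{sec:disc}

The following examples explain the two corrections. They are not used in the proofs.

\subsection{The constant in the presence of an intercept}\label{sec:ex1}

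The isometry in \cite[Lemma~3.2]{BT} is proved for positive semi-definite matrices but applied to their differences. For a thin annulus, a change of $\Sigma$ can almost be compensated by a change of $\alpha$, and the conclusion fails.

Take $d=1$, $\M=I=[0,\infty)$, $\mathcal T(t)=t$, $\Sigma=1$, $\nu=\mathcal N(0,1)$ and $w=\one_{\{0.45<|v|\le0.5\}}$. Then $\rho\in[8,10]$, so $\mu:=\E[\rho]\in[8,10]$ and $\sigma\le1$. Let $\lambda=U^{-3}$ for a large fixed $U$. By Theorem~\ref{thm:tail} with $s=2$, the event $\|\Rn\|_\infty\le\lambda/11$ has probability tending to one. On it, Theorem~\ref{thm:oracle} shows that $H:=\bar\Sigma_{n,\lambda}-\bar\Sigma$ satisfies $\|H\|_2\le\sqrt2\lambda/\varkappa^2<U^{-2}$. Hence the minimiser is an interior point, and the derivative of \eqref{eq:J} below vanishes in the direction $B=\diag(\mu,-1)$. Since $\|B\|_w^2=m\sigma^2\le m$, we get
\[
2\sqrt m\,\|H\|_w\ge-2\langle H,B\rangle_w=\langle\Rn+\lambda\Id,B\rangle\ge(\mu-1)\lambda-(\mu+1)\lambda/11\ge6\lambda .
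\]
Thus $\|H\|_w^2\ge9\lambda^2/m$. The printed constant from Remark~\ref{rem:const} would give $\|H\|_w^2\le(1+\sqrt2)^2\lambda^2/m<6\lambda^2/m$.

\subsection{The dependence on a moment}\label{sec:ex2}

Take $d=1$, $\Sigma=\gamma=0$, $\nu=\mathcal N(0,R^2)$ and geometric $T_j$ with $\LL(z)=(4-3e^{-z})^{-1}$. The assumptions hold with $s=q=0$, $C_\nu=1$ and $C_L=7$ for every $R$. Since $-\psi\in[0,1]$, both $E$ and the infimum in \eqref{eq:El} are bounded below uniformly in $R$. So $\kappa$ of order $\sqrt n$ is admissible for all $R$.

We can write $Y_j=RY_j'$, where the law of $Y_j'$ does not depend on $R$ and $\PP(Y_j'=0)=\LL(1)<1/2$. The non-zero $Y_j'$ are almost surely rationally independent. If they form the majority, the Kronecker--Weyl theorem shows that, for all large $R$, $\Re\phi_n(u)<0$ for some $u\in(U/4,U/2]$. But $\Re\LL>0$ on $\HH$. Taking first $n$ and then $R$ large, the inverse used in \cite{BT} therefore fails to exist with probability close to one. Hence no bound that is uniform in $R$ can hold for it.

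\section{Proof of the oracle inequality}\label{sec:proofOracle}

\subsection{Proof of the norm comparison: Lemma~\ref{lem:iso}}

The direction $\omega=V/|V|$ is uniform on the sphere and independent of $\rho$. Write $A=A_0+t\Id$ with $\tr A_0=0$, so that $\|A\|_2^2=\|A_0\|_2^2+dt^2$. A standard Gaussian vector $Z$ satisfies $\E[\langle Z,A_0Z\rangle]=0$, $\E[\langle Z,A_0Z\rangle^2]=2\|A_0\|_2^2$ and $\E[|Z|^4]=d(d+2)$. As $Z/|Z|$ is uniform and independent of $|Z|$, this gives
\[
\frac1m\|\diag(A,a)\|_w^2=\E\big[(\langle\omega,A_0\omega\rangle+t+a\rho)^2\big]=\frac{2\|A_0\|_2^2}{d(d+2)}+\E[(t+a\rho)^2].
\]
For $a=0$ the last term is $t^2\ge\frac2{d(d+2)}dt^2$. In general, minimising over $t$ or over $a$ shows that it is at least $a^2\sigma^2$ and at least $t^2\sigma^2/\E[\rho^2]$. Hence it is at least $(dt^2+a^2)\sigma^2/(1+d\,\E[\rho^2])$. The upper bound follows from $|\langle\omega,A\omega\rangle|\le\|A\|_2$.\qed

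\subsection{Proof of the oracle inequality: Theorem~\ref{thm:oracle}}\label{sec:proofThm1}

On $\bar\M$ the nuclear norm is the trace. Expanding the square around $\bar\Sigma$ therefore gives
\begin{equation}\label{eq:J}
J(\bar M)=\|\bar M-\bar\Sigma\|_w^2+\langle G,\bar M\rangle+\text{const},\qquad G:=\Rn+\lambda\Id,
\end{equation}
and $0\preceq G\preceq2\lambda\Id$ by hypothesis. Fix $M\in\M$ and put
\[
\bar M=\diag(M,U^{-2}\alpha),\qquad r=\rank(\bar M)=\rank(M)+\one_{\alpha\ne0},\qquad H=\bar M-\bar\Sigma_{n,\lambda}.
\]
Since $\bar\M$ is convex, the derivative of $J$ at the minimiser in the direction $H$ is non-negative, that is, $2\langle\bar\Sigma_{n,\lambda}-\bar\Sigma,H\rangle_w+\langle G,H\rangle\ge0$. Equivalently,
\[
\|\bar\Sigma_{n,\lambda}-\bar\Sigma\|_w^2\le\|M-\Sigma\|_w^2+\langle G,H\rangle-\|H\|_w^2 .
\]
Because $H\preceq\bar M$, at most $r$ of the eigenvalues $h_i$ of $H$ are positive. With orthonormal eigenvectors $v_i$ we obtain
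\[
\langle G,H\rangle=\sum_ih_i\langle v_i,Gv_i\rangle\le2\lambda\sum_{h_i>0}h_i\le2\lambda\sqrt r\,\|H\|_2\le\frac{\lambda^2r}{\varkappa^2}+\varkappa^2\|H\|_2^2 .
\]
By \eqref{eq:kappa} the last term is at most $\|H\|_w^2$, which proves the theorem.\qed

\section{Proof of the convergence rates}\label{sec:proofRates}

\subsection{Proof of the tail bound: Theorem~\ref{thm:tail}}\label{sec:proofThm2}

Write $\Delta:=\phi_n-\phi$. We first solve and linearise \eqref{eq:psihat}.

\begin{lem}\label{lem:lin}
If $\|\Delta\|_U<\ell_q/(36C_L)$, then \eqref{eq:psihat} has exactly one continuous solution, and
\[
\Big|\hat\psi_n-\psi+\frac{\Delta}{\LL'(-\psi)}\Big|\le\frac{36C_L}{\ell_0\ell_q}|\Delta|^2\qquad\text{on }B_U^d .
\]
\end{lem}

\begin{proof}
Fix $u\in B_U^d$ and put
\[
z=-\psi(u),\qquad r=\frac{(1+|z|)^q}{18C_L},\qquad\delta=\frac{\Delta(u)}{\LL'(z)},\qquad g(\zeta)=\frac{\LL(\zeta)-\LL(z)}{\LL'(z)}-(\zeta-z).
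\]
Then $z\in\HH$, $|\delta|<r/2$ and $g(z)=0$. Let $K_t$ be the closed disc of radius $t\le r$ around $z$. On $K_t\cap\HH$ we have $1+|\zeta|\ge(1+|z|)/2$ and hence $|(\log\LL')'|\le1/(9r)$. On this convex set it follows that
\[
|g'(\zeta)|=|\LL'(\zeta)/\LL'(z)-1|\le e^{t/(9r)}-1\le t/(6r).
\]
The reflection \eqref{eq:reflect} preserves affine functions, so $g(x+iy)=2g((x\vee0)+iy)-g(|x|+iy)$ on $\C$. Both inner maps are $1$-Lipschitz and send $K_t$ into $K_t\cap\HH$. Thus $g$ is $t/(2r)$-Lipschitz on $K_t$.

The equation $\LL(z+h)=\phi_n(u)$ reads $h=\delta-g(z+h)$. The right-hand side is a contraction of $\{|h|\le r\}$ into itself. Its unique fixed point $h=h(u)$ satisfies
\[
|h|\le2|\delta|<r,\qquad|h-\delta|=|g(z+h)|\le\frac{|h|^2}{2r}\le\frac{2|\delta|^2}r\le\frac{36C_L}{\ell_0\ell_q}|\Delta(u)|^2 .
\]
The function $h$ is bounded and, by uniqueness, has a closed graph. So it is continuous, and $h(0)=0$. Hence $\hat\psi_n:=\psi-h$ solves \eqref{eq:psihat} and obeys the stated bound. If $\psi-h_1$ is any continuous solution, then $|h_1(u)|$ never equals $r=r(u)$, as there is no fixed point on that circle. Since $h_1(0)=0$, we get $|h_1|<r$ throughout, and so $h_1=h$.
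\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Put $W:=\|w\|_{L^2}$ and $\Gamma:=1+dE(\log U+1/p)$. We have $m\le W$, since $w$ is supported in a unit cube. Wherever $w_U(u)\neq0$, we have $U^2/|u|^2\le16$ and $\|\tilde\Theta(u)\|_2\le33$. The formula for $\psi$ splits \eqref{eq:R} into
\[
\Rn=4\int\frac{\Re(\hat\psi_n-\psi)(u)}{|u|^2}\tilde\Theta(u)w_U(u)\,\dd u+4\int\frac{\Re\Psi(u)+\alpha}{|u|^2}\tilde\Theta(u)w_U(u)\,\dd u=:\mathcal S+\mathcal D .
\]

\emph{Step 1: The bias.} For $s<0$ we use $|\Re\Psi(u)|=\int(1-\cos\langle u,x\rangle)\nu(\dd x)$ and $1-\cos y\le2|y|^{|s|}$. For $s\ge0$ we use $\Re\Psi+\alpha=\Re\mathcal F\nu$. In both cases $|\Re\Psi(u)+\alpha|\le(2C_\nu\vee C_\nu^{1/2})|u|^{-s}$. Hence
\[
\|\mathcal D\|_2\le DU^{-s-2},\qquad D:=132\cdot4^{s+2}(2C_\nu\vee C_\nu^{1/2})W .
\]

\emph{Step 2: One norm.} For continuous $f\colon B_U^d\to\C$ define
\[
\Lambda f:=\int f(u)F(u)w_U(u)\,\dd u,\qquad F(u):=\frac{U^2\ell_0}{|u|^2\LL'(-\psi(u))}\tilde\Theta(u),
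\]
and
\[
\tn f:=E^{-1/2}\|\Lambda f\|_2+\|f\|_{L^2(w_U)}+E^{1/2}\|f\|_U .
\]
Let $\xi_j:=e^{i\langle\cdot,Y_j\rangle}$. These are i.i.d., and $\Delta=n^{-1}\sum_j\xi_j-\phi$. For $u,v$ with $w_U(u)w_U(v)\neq0$ we have $\|F(u)\|_2\le528$ and $|u-v|\le U$. Together with $2w_U(u)w_U(v)\le w_U(u)^2+w_U(v)^2$, this gives
\begin{align*}
\E\big[\|\Lambda\xi_1\|_2^2\big]&=\iint\phi(u-v)\tr\big(F(u)F(v)^*\big)w_U(u)w_U(v)\,\dd u\,\dd v\\
&\le528^2\|\phi\|_{L^1(B_U^d)}\|w_U\|_{L^2}^2\le(528W)^2E .
\end{align*}
Moreover, $\|\Lambda\xi_1\|_2\le528W$, $\|\xi_1\|_{L^2(w_U)}^2\le W$ and $\|\xi_1\|_U=1$. With $K:=528W+\sqrt{6W}+34$ and $E\le6$ we obtain
\begin{equation}\label{eq:three}
\tn{\xi_1}\le K/\sqrt E,\qquad\E\big[\tn{\xi_1}^2\big]\le K^2,\qquad\E\big[\tn\Delta\big]\le K\sqrt{\Gamma/n}.
\end{equation}
For the last bound, note that the first two terms of $\tn\cdot$ are Hilbert seminorms. Their second moments at $\Delta$ are thus at most $1/n$ times those at $\xi_1$. The third term is bounded by Lemma~\ref{lem:sup}.

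\emph{Step 3: One deviation inequality.} Set
\[
\eps:=10^{-3}/C_L,\qquad c:=\eps^2/(4K^2),\qquad t:=\eps\kappa/\sqrt n .
\]
We may assume $c\kappa^2>\Gamma$, since otherwise \eqref{eq:tail} is trivial. Then $\E[\tn\Delta]\le t$ by \eqref{eq:three}. By \eqref{eq:ET} we have $\ell_q\le|\LL'(0)|\le C_L$, so the condition on $\kappa$ gives
\begin{equation}\label{eq:t}
t\le\eps\ell_q\sqrt E\le K\sqrt E .
\end{equation}
Lemma~\ref{lem:dev} therefore applies with $b=K/\sqrt E$ and $v=K^2$. It shows that $\tn\Delta\le2t$ with probability at least $1-e^{-c\kappa^2}$.

On this event, \eqref{eq:t} yields
\[
\|\Delta\|_U\le2\eps\ell_q<\frac{\ell_q}{36C_L},\qquad
\|\Lambda\Delta\|_2\le2t\sqrt E,\qquad
\|\Delta\|_{L^2(w_U)}^2\le4t^2\le4\eps\ell_q\,t\sqrt E .
\]
The first bound allows us to use Lemma~\ref{lem:lin}, and the other two give
\[
U^2\ell_0\|\mathcal S\|_2\le4\|\Lambda\Delta\|_2+4\cdot528\cdot\frac{36C_L}{\ell_q}\|\Delta\|_{L^2(w_U)}^2\le313\,t\sqrt E<\kappa\sqrt{E/n}.
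\]
With Step 1 this proves \eqref{eq:tail}.

In the situation of the last assertion, $dE\le d|B_1^d|\le36$ and $\log U\le2\kappa$. Thus $\Gamma\le1+72\kappa+36/p\le c\kappa^2/2$ for all $\kappa$ above some $\kappa_0=\kappa_0(c,p)$. Take $c':=\min\{c/2,\kappa_0^{-2}\log2\}$. The claim follows from \eqref{eq:tail} if $\kappa>\kappa_0$ and is trivial otherwise.
\end{proof}

\subsection{Proof of the rates: Corollary~\ref{cor:rates}}

If $\|\Rn\|_\infty\le\lambda$, Theorem~\ref{thm:oracle} with $M=\Sigma$ and \eqref{eq:kappa} give $\|\tilde\Sigma_{n,\lambda}-\Sigma\|_2\le\lambda\varkappa^{-2}\sqrt{k+1}$. By Theorem~\ref{thm:tail} it suffices to check, for large $N$, that \eqref{eq:El} holds and that
\begin{equation}\label{eq:check}
\frac1{\sqrt{NE}\,\ell_q}\le1,\qquad\frac{\sqrt E}{\sqrt N\,U^2\ell_0}\lesssim U^{-s-2}.
\end{equation}

In case (i) take $q=0$ and $\ell_0\asymp e^{-a(SU^2)^\eta}=N^{-\tau}$. Both left-hand sides in \eqref{eq:check} are $O(N^{\tau-1/2})$, while $U$ grows logarithmically.

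In case (ii) take $\ell_0\asymp U^{-2\eta-2}$ and $\ell_1\asymp U^{-2\eta}$. We have $|\psi(u)|\ge\frac12\langle u,\Sigma u\rangle$. Integrating first over the kernel of $\Sigma$ and then in polar coordinates over its range, we find
\[
U^{-d}\|\phi\|_{L^1(B_U^d)}\lesssim U^{-k}\int_0^Ux^{k-1}(1+\lambda_{\min}x^2)^{-\eta}\,\dd x\lesssim lU^{-\beta}.
\]
So \eqref{eq:El} holds for a suitable $C_1$ and large $N$. Since $\sqrt{l/N}=U^{-s-2-2\eta+\beta/2}$, the left-hand sides in \eqref{eq:check} are of order $l^{-1}U^{\beta-s-2}\to0$ and $U^{-s-2}$, respectively.\qed

\appendix
\section{Bounds for the empirical characteristic function}

\subsection{The expected supremum}

\begin{lem}\label{lem:sup}
Let $Y_1,\dots,Y_n$ be i.i.d.\ in $\R^d$ and satisfy \eqref{eq:p} for some $p\in(0,1]$. Then for $U\ge1$
\[
\E\big[\|\phi_n-\phi\|_U\big]\le34\sqrt{d(\log U+1/p)/n}.
\]
\end{lem}

\begin{proof}
Let $\eps_1,\dots,\eps_n$ be independent random signs and $f(u):=\sum_j\eps_je^{i\langle u,Y_j\rangle}$. The symmetrisation inequality \cite[Lemma~2.3.1]{VW} states that $\E[\|\phi_n-\phi\|_U]\le\frac2n\E[\|f\|_U]$.

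Let $\vartheta\in(0,1)$ be an independent random scale with $\PP(\vartheta\le x)=x^{p/2}$. Then $\E[\log(1/\vartheta)]=2/p$ and
\[
\chi(y):=\E\big[e^{-\vartheta^2|y|^2/2}\big]\ge e^{-1/2}\,\PP(\vartheta|y|\le1)=e^{-1/2}(1\vee|y|)^{-p/2}.
\]
Put $f^*(v):=\sum_j\eps_j\chi(Y_j)^{-1}e^{i\langle v,Y_j\rangle}$ and $b^2:=\sum_j\chi(Y_j)^{-2}$, so that $\E[b^2]\le2en$. For $Q_{u,\vartheta}:=\mathcal N(u,\vartheta^2\Id)$, the formula for the Gaussian characteristic function gives the identity
\begin{equation}\label{eq:average}
f(u)=\E_\vartheta\int f^*\,\dd Q_{u,\vartheta}.
\end{equation}

Let $g:=|f^*|^2/(8b^2)$ and $P:=\mathcal N(0,U^2\Id)$. Integrating the inequality $xy\le x\log x-x+e^y$ with $x=\dd Q_{u,\vartheta}/\dd P$ and $y=g$ yields
\[
\int g\,\dd Q_{u,\vartheta}\le\KL(Q_{u,\vartheta}\,|\,P)-1+\int e^g\,\dd P .
\]
For $|u|\le U$ the Kullback--Leibler divergence satisfies
\[
\KL(Q_{u,\vartheta}\,|\,P)=d\log\frac U\vartheta+\frac{d\vartheta^2+|u|^2}{2U^2}-\frac d2\le d\log\frac U\vartheta+\frac12 .
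\]
Hence \eqref{eq:average} and Jensen's inequality give a bound that is uniform in $u$:
\[
\frac{\|f\|_U^2}{8b^2}\le d\Big(\log U+\frac2p\Big)-\frac12+\int e^g\,\dd P .
\]

Now condition on the $Y_j$. Hoeffding's inequality \cite[Lemma~2.2.7]{VW} states that $\PP(|\sum_j\eps_ja_j|>x)\le2\exp(-x^2/(2\sum_ja_j^2))$ for real $a_j$. Applied to the real and imaginary parts of $f^*(v)$, it gives $\PP_\eps(g(v)>x)\le4e^{-2x}$, and so $\E_\eps[e^{g(v)}]\le5$ for every $v$. Using $1\le d/p$, we conclude that
\[
\E\big[\|f\|_U^2\big]\le16en\Big(d\Big(\log U+\frac2p\Big)+\frac92\Big)\le17^2\,nd\Big(\log U+\frac1p\Big).\qedhere
\]
\end{proof}

\subsection{Deviation from the mean}

The following lemma and its proof go back to Yurinskii \cite{Yu}.

\begin{lem}\label{lem:dev}
Let $\xi_1,\dots,\xi_n$ be i.i.d.\ in a separable normed space, with $\|\xi_1\|\le b$ and $\E[\|\xi_1\|^2]\le v$. For a fixed vector $x_0$ let $Z:=\|n^{-1}\sum_j\xi_j-x_0\|$. Then
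\[
\PP(Z\ge\E[Z]+t)\le e^{-nt^2/(4v)}\qquad\text{for }0<t\le v/b .
\]
\end{lem}

\begin{proof}
Let $\E_j$ be the conditional expectation given $\xi_1,\dots,\xi_j$. Let $Z_j$ arise from $Z$ by replacing $\xi_j$ with $0$, and put $W_j:=n(Z-Z_j)$, so that $|W_j|\le\|\xi_j\|$. As $Z_j$ does not involve $\xi_j$, the martingale differences of $nZ$ are $D_j=\E_j[W_j]-\E_{j-1}[W_j]$. Hence $|D_j|\le2b$ and $\E_{j-1}[D_j^2]\le v$. Let $h:=t/(2v)\le1/(2b)$. Since $e^x\le1+x+x^2$ for $|x|\le1$, we have $\E_{j-1}[e^{hD_j}]\le e^{h^2v}$. Markov's inequality bounds the probability by $e^{-nht+nh^2v}=e^{-nt^2/(4v)}$.
\end{proof}

\end{document}
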